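\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\monster}{\mathcal U}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\Aut}{Aut}

\title[Density of definable types]{A short proof of the density of definable types in some dp-minimal theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Simon and Starchenko that, in a dp-minimal theory with property (D), every formula which does not fork over a model belongs to a type definable over that model.
\end{abstract}
\maketitle

\section{Introduction and preliminaries}

Simon and Starchenko \cite[Theorem 5]{SimStar} showed that if $T$ is dp-minimal and has property (D), then every formula which does not fork over a model $M$ belongs to a global $M$-definable type. Their proof relies on strict Morley sequences \cite{CherKapl}, on the relative forking theory of \cite{CotStar}, and on two results of \cite{InvTypes}: the dichotomy for invariant 1-types and the characterisation of definable types by commutation. The proof given here needs none of these. It rests on a finiteness property: a unary definable set $\phi(x;d)$ with no point in $M$ meets only finitely many $\psi$-types over $M$, for each $\psi$. From this we deduce that, for one well-chosen conjugate $d'$ of $d$, \emph{every} solution of $\phi(x;d)\wedge\phi(x;d')$ has a definable type. The same argument, with a realisation of a definable type added to the parameters, is the induction step of the theorem. The dichotomy comes out as a corollary.

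\smallskip
We fix a complete theory $T$ in a language $L$ of any size, a monster model $\monster$ and a small model $M\prec\monster$. Global types are types over $\monster$, and we realise them in a larger monster model. We put $\psi^1=\psi$ and $\psi^0=\neg\psi$. Apart from the definition of dp-minimality, we use only the following textbook material, for which see \cite{NIP_book}.

\smallskip
For $B\subseteq A$, a type $p\in S_x(A)$ is \emph{$B$-definable} if for each $\psi(x;z)\in L$ some formula over $B$ picks out, among the tuples $c$ from $A$, those with $\psi(x;c)\in p$. An $M$-definable type over a model containing $M$ has a unique global $M$-definable extension. That extension is \emph{$M$-invariant}, that is, fixed by $\Aut(\monster/M)$.

A set of formulas over $\monster$ which is finitely satisfiable in $M$ extends to a global type finitely satisfiable in $M$, and such a type is $M$-invariant. In particular each type over $M$ has an extension of this kind, called a \emph{coheir}. If $\tp(c/MAe)$ and $\tp(e/MA)$ are finitely satisfiable in $M$, then so is $\tp(c,e/MA)$.

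A \emph{Morley sequence} over $A\supseteq M$ of a global $M$-invariant type $s$ is a sequence $(c_i)$ with $c_i\models s|_{Ac_{<i}}$. Any two of the same length have the same type over $A$, and the infinite ones are indiscernible over $A$.

If $T$ is NIP, then for each $\psi(w;z)$ there is a finite bound on the number of times that the truth value of $\psi(u;c_i)$ can change along an indiscernible sequence $(c_i)$. Moreover, a formula which does not fork over $M$ then belongs to a global $M$-invariant type.

The theory $T$ is \emph{dp-minimal} if the following holds: whenever $I$ and $J$ are infinite sequences, each indiscernible over $A$ together with the other, and $a$ is a single element, one of $I,J$ is indiscernible over $Aa$. Such a theory is NIP.

\smallskip
The conjugate $d'$ will come from an invariant heir of $\tp(d/M)$. The existence of invariant heirs is due to Chernikov and Kaplan \cite[Proposition 3.7 and Corollary 3.13]{CherKapl}. We include a direct proof, which avoids their broom lemma.

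\begin{lemma}[$T$ is NIP]\label{lem_heir}
For every tuple $d\in\monster$ there is a global $M$-invariant type $q(w)$ with the following property.
\begin{itemize}
\item[(H)] If $\chi(w;z)\in L(M)$ and $\chi(d;m)$ holds for all $m\in M^{|z|}$, then $\chi(w;c)\in q$ for all $c\in\monster^{|z|}$.
\end{itemize}
In particular, taking $z$ empty, $q$ extends $\tp(d/M)$.
\end{lemma}

\begin{proof}
The formulas $\chi(w;c)$ required by (H) form an $\Aut(\monster/M)$-invariant set which is closed under conjunction. This set is consistent, since $M\models(\forall z)(\exists w)\chi(w;z)$ for each such $\chi$. By Zorn's lemma, extend it to a maximal consistent $\Aut(\monster/M)$-invariant set $q(w)$ of formulas over $\monster$. We show that $q$ contains any given formula $\psi(w;c)$ or its negation.

Let $s$ be a coheir of $\tp(c/M)$. By NIP there is a largest $k\geq 0$ such that, for some Morley sequence $(c_0,\ldots,c_k)$ of $s$ over $M$ and some $l\in\{0,1\}$, the set
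\begin{equation}\label{eq_alt}
q(w)\cup\{\psi^l(w;c_0)\}\cup\{\psi(w;c_i)\leftrightarrow\neg\psi(w;c_{i+1}):i<k\}
\end{equation}
is consistent. Fix such an $l$. As $q$ is invariant, \eqref{eq_alt} is consistent for every Morley sequence of this length.

Given $e_1,\ldots,e_n\in\monster$ realising $\tp(c/M)$, take $(c_0,\ldots,c_k)$ to be a Morley sequence of $s$ over $Me_1\ldots e_n$, and let $u$ realise \eqref{eq_alt}. Each $(e_j,c_0,\ldots,c_k)$ is a Morley sequence of $s$ over $M$, so $\psi^l(u;e_j)$ holds by maximality of $k$. Thus the invariant set $q(w)\cup\{\psi^l(w;e):e\in\monster,\ e\equiv_M c\}$ is consistent. By maximality of $q$, we get $\psi^l(w;c)\in q$.
\end{proof}

\section{The main theorem}

Following \cite{SimStar}, the theory $T$ has \emph{property (D)} if, over any set $A$ of real elements, each consistent formula in one variable belongs to some $A$-definable type in $S_1(A)$. This property is not needed until Theorem \ref{th_main}.

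For the next two lemmas, assume that $T$ is dp-minimal. Fix $\phi(x,y;w)\in L$ with $|x|=1$, a tuple $d\in\monster^{|w|}$, and a realisation $b$ of a global $M$-definable type in the variables $y$, which may be empty. Definability of $\tp(b/\monster)$ says:
\begin{itemize}
\item[$(*)$] for each $\alpha(y;v)\in L(M)$, the set $\{c\in\monster^{|v|}:{}\models\alpha(b;c)\}$ is $M$-definable.
\end{itemize}
In particular, tuples from $\monster$ with the same type over $M$ have the same type over $Mb$.

Call $\phi(x,b;d)$ \emph{thin} if it is not implied by any consistent formula in $x$ over $Mb$. When $b$ is empty, this just means that it has no solution in $M$.

Given $\psi(x,y;z)\in L$, use $(*)$ to choose $E_\psi(z,z';w)\in L(M)$ such that, for $c,c',e$ in $\monster$,
\[
\models E_\psi(c,c';e)\iff{}\models(\forall x)\bigl[\phi(x,b;e)\rightarrow\bigl(\psi(x,b;c)\leftrightarrow\psi(x,b;c')\bigr)\bigr].
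\]
For fixed $e$, this is an equivalence relation on $\monster^{|z|}$.

\begin{lemma}\label{lem_finite}
If $\phi(x,b;d)$ is thin, then for every $\psi$ the relation $E_\psi(z,z';d)$ has finitely many classes on $M^{|z|}$.
\end{lemma}

\begin{proof}
Suppose not. Then $\{\neg E_\psi(z,m;d):m\in M^{|z|}\}$ is finitely satisfiable in $M$, so it extends to a global type $s(z)$ finitely satisfiable in $M$. Inside $\monster$, let $I=(d_i:i<\omega)$ be a Morley sequence over $M$ of a coheir of $\tp(d/M)$, chosen so that $d_1=d$, and let $J=(c_i:i<\omega)$ be a Morley sequence of $s$ over $MI$. The formula $E_\psi(c_0,z;d_1)$ has no solution in $M$, so $c_1$ does not satisfy it. In other words, the formula
\[
\chi(x,b;d_1,c_0,c_1):=\phi(x,b;d_1)\wedge\neg\bigl(\psi(x,b;c_0)\leftrightarrow\psi(x,b;c_1)\bigr)
\]
is consistent.

The sequence $J$ is indiscernible over $MI$. Since $\tp(J/MI)$ is finitely satisfiable in $M$, the sequence $I$ is indiscernible over $MJ$. By $(*)$, both statements remain true with $Mb$ in place of $M$. If $a$ satisfies $\chi(x,b;d_1,c_0,c_1)$, then $J$ is not indiscernible over $Mba$. By dp-minimality $I$ is, and so $\phi(a,b;d_0)$ holds. Hence the tuple $v=(d_1,c_0,c_1)$ satisfies
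\[
(\exists x)\chi(x,b;v)\ \wedge\ (\forall x)\bigl(\chi(x,b;v)\rightarrow\phi(x,b;d_0)\bigr).
\]
By $(*)$, this condition on tuples $v$ from $\monster$ is expressed by a formula over $Md_0$. As $\tp(d_1,c_0,c_1/Md_0)$ is finitely satisfiable in $M$, some tuple from $M$ satisfies it. So $\phi(x,b;d_0)$ is not thin. Since $d_0\equiv_{Mb}d$, neither is $\phi(x,b;d)$, a contradiction.
\end{proof}

Now let $N\prec\monster$ be a small model which contains $Md$ and realises all types over $Md$ in finitely many variables. Let $d'\in\monster$ realise $q|_N$, where $q$ is given by Lemma \ref{lem_heir}. Note that $d'\equiv_M d$, and that \emph{the choice of $N$ and $d'$ does not depend on $b$}.

\begin{lemma}\label{lem_def}
If $\phi(x,b;d)$ is thin and $a$ satisfies $\phi(x,b;d)\wedge\phi(x,b;d')$, then $\tp(a,b/N)$ is $M$-definable.
\end{lemma}

\begin{proof}
Fix $\psi(x,y;z)\in L$. By Lemma \ref{lem_finite}, there is a finite set $F\subseteq M^{|z|}$ of representatives for the classes of $E_\psi(z,z';d)$ on $M^{|z|}$. For $l=0,1$, consider the $L(M)$-formula
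\[
\theta_l(z;w)=\bigvee\bigl\{E_\psi(z,m;w): m\in F,\ \models\psi^l(a,b;m)\bigr\}.
\]
The choice of $F$ and the hypothesis on $a$ give, respectively:
\begin{itemize}
\item[(i)] $\theta_0(m;d)\vee\theta_1(m;d)$ holds for every $m\in M^{|z|}$;
\item[(ii)] for $c\in\monster^{|z|}$, each of $\theta_l(c;d)$ and $\theta_l(c;d')$ implies $\psi^l(a,b;c)$.
\end{itemize}

We first use $d'$. By (i) and (H), every $c\in N^{|z|}$ satisfies $\theta_l(c;d')$ for some $l$. As $q$ is $M$-invariant, the same $l$ works for all tuples of $N$ with the same type over $M$ as $c$. So by (ii), the sets
\[
Y_l=\{\tp(c/M):c\in N^{|z|},\ \models\psi^l(a,b;c)\},\qquad l=0,1,
\]
are disjoint.

Next we use $d$. Let $C_l\subseteq S_z(M)$ be the closed set of types consistent with $\theta_l(z;d)$. Each of them has a realisation in $N$ satisfying $\theta_l(z;d)$, so $C_l\subseteq Y_l$ by (ii). By (i), the closed set $C_0\cup C_1$ contains the dense set of types realised in $M$, hence it is all of $S_z(M)$. Therefore $Y_l=C_l$ for $l=0,1$, and $Y_1$ is clopen. A formula over $M$ defining $Y_1$ is the required definition for $\psi$.
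\end{proof}

\begin{thm}[Simon--Starchenko]\label{th_main}
Let $T$ be dp-minimal with property (D), and let $M\models T$. Every formula over $\monster$ which does not fork over $M$ belongs to a global $M$-definable type.
\end{thm}

\begin{proof}
Such a formula belongs to a global $M$-invariant type. We prove, by induction on the number of free variables, that any formula belonging to a global $M$-invariant type also belongs to a global $M$-definable one. With no free variables there is nothing to prove.

Let $\phi(x,y;d)$ belong to the $M$-invariant type $p(x,y)$, where $\phi\in L$ and $|x|=1$. Choose $N$ and $d'$ as above. By invariance $\phi(x,y;d')\in p$, so the restriction of $p$ to the variables $y$ contains
\[
(\exists x)\bigl(\phi(x,y;d)\wedge\phi(x,y;d')\bigr).
\]
By induction, this formula belongs to a global $M$-definable type $r(y)$. Let $b\models r$.

\smallskip\noindent
\underline{Case 1}: $\phi(x,b;d)$ is thin. Take any $a$ satisfying $\phi(x,b;d)\wedge\phi(x,b;d')$. The type $\tp(a,b/N)$ contains $\phi(x,y;d)$ and is $M$-definable by Lemma \ref{lem_def}. Its global $M$-definable extension is as required.

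\smallskip\noindent
\underline{Case 2}: there is $\chi(x,y)\in L(M)$ such that $\chi(x,b)$ is consistent and implies $\phi(x,b;d)$. By (D), there is $a$ satisfying $\chi(x,b)$ such that $\tp(a/Mb)$ is $Mb$-definable. Composing its definitions with those of $r$, we see that $\tp(a,b/M)$ is $M$-definable. Let $p'(x,y)$ be its global $M$-definable extension. By uniqueness of definable extensions, the restriction of $p'$ to $y$ is $r$. Thus $p'$ contains both $\chi(x,y)$ and $(\forall x)(\chi(x,y)\rightarrow\phi(x,y;d))$, and so it contains $\phi(x,y;d)$.
\end{proof}

Before \cite{SimStar}, the conclusion of Theorem \ref{th_main} had been obtained by Dolich \cite{Dol} in the o-minimal setting and by Cotter and Starchenko \cite{CotStar} for unpackable VC-minimal theories. Laskowski \cite{Las} has since established it for monadically NIP theories, where (D) can fail.

Several ideas above come from earlier work. From \cite{SimStar} we keep the shape of the induction: project a conjunction of conjugates of $\phi$, realise a definable type in the projection, and apply (D) to an $Mb$-definable subset of the fibre. The step in Lemma \ref{lem_finite} where an implication obtained from dp-minimality is pushed into $M$ by finite satisfiability is adapted from the proof of \cite[Theorem 2.8]{InvTypes}. The statement of that lemma is analogous to the finiteness of germs at infinity in dp-minimal orders \cite[Lemma 2.9]{dpmin}. In Lemma \ref{lem_heir}, maximal alternation is a standard device, and Boxall, Kestner and Rakotonarivo \cite[Section 3]{BKR} use it in a similar way to compare dividing with quasi-dividing. Invariant partial types are completed one formula at a time, by means of the broom lemma, in \cite[Appendix A]{DorHal}.

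\smallskip
Taking $b$ empty in Lemma \ref{lem_def}, we recover Simon's dichotomy for dp-minimal theories \cite[Theorem 2.8]{InvTypes}, of which another proof appears in \cite{InvNIP}.

\begin{cor}[$T$ is dp-minimal]
A global $M$-invariant type $p(x)$ with $|x|=1$ which is not finitely satisfiable in $M$ is $M$-definable.
\end{cor}

\begin{proof}
Take $\phi(x;d)\in p$ with no solution in $M$, and choose $N$ and $d'$ as above. Then $\phi(x;d)$ is thin and $p$ contains $\phi(x;d)\wedge\phi(x;d')$, so $p|_N$ is $M$-definable by Lemma \ref{lem_def}. Its global $M$-definable extension and $p$ are both $M$-invariant and agree over $N$, which realises all types over $M$. Hence they are equal.
\end{proof}

Property (D) is verified in \cite[Proposition 7]{SimStar} for linearly ordered dp-minimal theories, for unpackable VC-minimal theories and for theories with definable Skolem functions. In the last case it is immediate, because a consistent formula over $A$ has a solution in $\dcl(A)$. The field $\mathbb Q_p$ is dp-minimal \cite{DGL} and has definable Skolem functions \cite{vdD}, so Theorem \ref{th_main} also yields the main application of \cite{SimStar}.

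\begin{cor}
Over any $p$-adically closed field $M$, the global $M$-definable types are dense in the space of global types which do not fork over $M$.
\end{cor}

\end{document}
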